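\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\let\hat\widehat
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Limit Theory for the Distance To a Measure:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta$ be the distance-to-a-measure (DTM) of a distribution on $\R^d$, and let $\hat\delta$ be its empirical version. \citet{CFLMRW} proved that $\sqrt n(\hat\delta^2-\delta^2)$ converges to a Gaussian process and that the bootstrap reproduces the limit. We give one short proof of both results. The process is exactly a penalized maximum of a sum of independent Lipschitz functions. Such a maximum decreases as the penalty grows, so Dini's theorem linearizes it uniformly. No estimate of an empirical quantile is needed, and no result from empirical process theory is assumed. The proof dispenses with compact support and uses a single pointwise condition, which is also necessary for the Gaussian limit.
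\end{abstract}

\noindent{\em Keywords:} distance to a measure, functional central limit theorem, bootstrap.

\section{Introduction}

Take a dense sample from a circle and add one point at the center. The distance from the center to the data drops to zero, and the lifetime of the loop in the persistence diagram is roughly halved. If instead we average the squared distances to the nearest fraction $m$ of the data, the extra point hardly matters. This average is the square of the empirical {\em distance-to-a-measure (DTM)} of \citet{CCM}. We denote the empirical DTM by $\hat\delta$ and its population version by $\delta$.

Inference with the DTM rests on the Functional Limit theorem of \citet[Theorem~9]{CFLMRW}, according to which $\sqrt n(\hat\delta^2-\delta^2)$ has a Gaussian limit on a compact domain. Its companion is their Bootstrap Validity theorem (Theorem~11). They prove the first by splitting off a remainder and bounding it through uniform estimates for empirical quantiles and for the empirical measure of balls. The second has a separate proof, by Hadamard differentiation on a space of signed measures. \citet{CMM} use the same splitting to get finite sample bounds, and \citet{PWSLZ} treat the endpoint $m=1$. We know of no other proof of the two theorems.

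Our starting point is borrowed from stochastic programming. An integrated quantile is the optimal value of a one-dimensional concave problem \citep{RU,OR}. The first-order behavior of optimal values goes back to \citet{Danskin}, and \citet{Shapiro} used it to derive limit laws. The closest work is that of \citet{BK}, who combine these ideas for the integrated quantiles of one real distribution, uniformly in the level; see also \citet{ZH} for a single level. In our setting, those results concern one fixed point $x$. Uniformity in a parameter such as $x$ is a further question. It can fail for optimal values \citep{FGP}, and \citet[Appendix~A]{HMWM} give general sufficient conditions. Our contribution is to bring the variational view to the DTM and to arrange it so that uniformity follows from monotonicity. Specifically:
\begin{enumerate}
\item We write $\sqrt n(\hat\delta^2-\delta^2)$ as a penalized maximum and deduce the functional limit from Dini's theorem (Theorem~\ref{thm:limit}).
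\item We obtain the bootstrap by applying the same identity twice (Theorem~\ref{thm:boot}).
\item We find the limit for an arbitrary distribution, which shows that our one assumption is necessary in Theorem~\ref{thm:limit} (Theorem~\ref{thm:general}).
\end{enumerate}

{\em Notation.} The closed ball with center $x$ and radius $r$ is $B(x,r)$. We put $a_+=\max(a,0)$ and $Qf=\int f\,dQ$. For a compact set $\Theta$, the space $C(\Theta)$ of continuous real functions carries the supremum norm $\|\cdot\|_\infty$. The arrow $\rightsquigarrow$ denotes weak convergence. Weak convergence in $C(\Theta)$ implies weak convergence in $\ell^\infty(\Theta)$.

{\bf Remark:} Beyond elementary probability, the proofs use the theorems of Dini, Arzel\`a--Ascoli and Prokhorov, and the finite-dimensional Lindeberg central limit theorem. Results of \citet{CFLMRW} are numbered as in the arXiv version of December 2014, and none of them is used. We do not treat their results on kernel estimators and the bottleneck bootstrap.

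\section{Background}

\subsection{Distance to a Measure}

Fix $m\in(0,1)$. For a probability measure $Q$ on $\R^d$, let $F_{Q,x}(t)=Q(B(x,\sqrt t))$ and $F_{Q,x}^{-1}(u)=\inf\{t\ge0: F_{Q,x}(t)\ge u\}$. The DTM of $Q$ is given by
$$
\delta_Q^2(x)=\frac1m\int_0^m F_{Q,x}^{-1}(u)\,du .
$$
Let $X_1,X_2,\ldots$ be independent with law $P$, and let $P_n$ be the empirical measure of the first $n$. We abbreviate
$$
\delta=\delta_P,\qquad \hat\delta=\delta_{P_n},\qquad F_x=F_{P,x},\qquad q(x)=F_x^{-1}(m).
$$
We work on a nonempty compact set $\X\subset\R^d$, under the assumption that the quantile of level $m$ is unique:

\medskip
\noindent $(U)$: for each $x\in\X$, we have $F_x(t)>m$ whenever $t>q(x)$.
\medskip

\noindent If $(U)$ fails at $x$, then $F_x(t)=m$ for some $t>q(x)$. In that case $F_x$ is constant on $[q(x),t]$, and $F_x^{-1}$ jumps by at least $t-q(x)$ at $m$. So $(U)$ holds at $x$ if $F_x^{-1}$ is continuous at $m$, or if $F_x$ has a positive derivative at $q(x)$.

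\subsection{The DTM as a Maximum}

For $x,y\in\R^d$ and $t\ge0$, define
\begin{equation}\label{eq:phi}
\phi_{x,t}(y)=t-\frac1m\bigl(t-\|y-x\|^2\bigr)_+
=t-\frac1m\int_0^t\ind\{y\in B(x,\sqrt s)\}\,ds ,
\end{equation}
and put $\Phi_Q(x,t)=Q\phi_{x,t}$. The next lemma is the formula of \citet{RU} and \citet{OR}, applied to the squared distance from $x$.

\begin{lemma}[Variational Formula]\label{lem:max}
For every $Q$ and $x$, we have $\delta_Q^2(x)=\max_{t\ge0}\Phi_Q(x,t)$. The maximizers form the closed interval with endpoints $F_{Q,x}^{-1}(m)$ and $\inf\{t\ge0:F_{Q,x}(t)>m\}$.
\end{lemma}

\begin{proof}
Write $F=F_{Q,x}$. By \eqref{eq:phi}, $m\Phi_Q(x,t)=\int_0^t(m-F(s))\,ds$. The integrand is positive to the left of the stated interval, zero in its interior and negative to its right. This identifies the maximizers. Since $F(s)<u$ if and only if $s<F^{-1}(u)$, the maximum of the integral is
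\[
\int_0^\infty(m-F(s))_+\,ds=\int_0^m\!\!\int_0^\infty\ind\{F(s)<u\}\,ds\,du=\int_0^mF^{-1}(u)\,du. \qedhere
\]
\end{proof}

Choose a ball $A$ with $P(A)>m$, and then $T>0$ such that $A\subset B(x,\sqrt T)$ for all $x\in\X$. Set $\Theta=\X\times[0,T]$. If $Q(A)>m$ and $x\in\X$, all the maximizers lie in $[0,T]$.

For $t\le T$, replacing $\|y-x\|$ by $\min(\|y-x\|,\sqrt T)$ does not change $\phi_{x,t}(y)$. Hence, for all $x,x',y\in\R^d$ and $t,t'\in[0,T]$,
\begin{equation}\label{eq:lip}
|\phi_{x,t}(y)-\phi_{x',t'}(y)|\le\frac1m\Bigl(|t-t'|+2\sqrt T\,\|x-x'\|\Bigr),\qquad \phi_{x,0}(y)=0 .
\end{equation}
Thus the functions $\phi_\theta$, $\theta\in\Theta$, are uniformly bounded, and $\Phi_Q\in C(\Theta)$. Maximizing over $t$, with $A$ and $T$ chosen for $Q$, also shows that $\delta_Q^2\in C(\X)$ for every $Q$.

\section{The Limiting Process}

The proof is built on an exact identity. Let
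$$
D(x,t)=\delta^2(x)-\Phi_P(x,t),\qquad (x,t)\in\Theta .
$$
This function is continuous and nonnegative. Under $(U)$, Lemma~\ref{lem:max} shows that it vanishes exactly when $t=q(x)$. For $g\in C(\Theta)$ and $x\in\X$, define
$$
M_ng(x)=\max_{0\le t\le T}\bigl\{g(x,t)-\sqrt n\,D(x,t)\bigr\},\qquad Lg(x)=g(x,q(x)).
$$
Now $\sqrt n(\Phi_Q-\delta^2)=\sqrt n(\Phi_Q-\Phi_P)-\sqrt nD$. Taking the maximum over $t$ gives
\begin{equation}\label{eq:key}
\sqrt n\,(\delta_Q^2-\delta^2)=M_n\bigl[\sqrt n\,(\Phi_Q-\Phi_P)\bigr]\qquad\text{whenever } Q(A)>m .
\end{equation}
We first show that $M_n$ approaches the linear map $L$ on compact sets. We then show that, for $Q=P_n$, its argument lies in a compact set with high probability.

\begin{lemma}[Monotone Linearization]\label{lem:dini}
Assume $(U)$. Then $L$ is a linear contraction from $C(\Theta)$ to $C(\X)$, and for every compact $K\subset C(\Theta)$,
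$$
\sup_{g\in K}\|M_ng-Lg\|_\infty\to0 .
$$
\end{lemma}

\begin{proof}
The graph of $q$ is the compact set $\{D=0\}$, so $q$ is continuous. This gives the first claim. It also shows that the functions
$$
r_n(g,x)=M_ng(x)-Lg(x)
$$
are continuous on the compact space $K\times\X$. They are nonincreasing in $n$ because $D\ge0$, and they are nonnegative because we may take $t=q(x)$ in the maximum.

Fix $(g,x)$ and let $t_n$ attain $M_ng(x)$. From $r_n\ge0$ we get $\sqrt nD(x,t_n)\le2\|g\|_\infty$. So every limit point of $(t_n)$ is a zero of $D(x,\cdot)$, that is, $t_n\to q(x)$. Therefore
$$
0\le r_n(g,x)\le g(x,t_n)-Lg(x)\to0 .
$$
By Dini's theorem, the convergence is uniform on $K\times\X$.
\end{proof}

\begin{lemma}[Tightness]\label{lem:tight}
For each $\epsilon>0$ there is a compact $K_\epsilon\subset C(\Theta)$ with the following property. For every probability measure $Q$ and every $n$, the empirical measure $Q_n$ of $n$ independent draws from $Q$ satisfies
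$$
\P\bigl(\sqrt n\,(\Phi_{Q_n}-\Phi_Q)\in K_\epsilon\bigr)\ge1-\epsilon .
$$
\end{lemma}

\begin{proof}
Let $V=\sqrt n(\Phi_{Q_n}-\Phi_Q)$ and $p=d+1$. Restriction of functions is continuous, so we may enlarge $\X$ to a cube, keeping $T$, and identify $\Theta$ with $[0,1]^p$ by an affine map. Constants $C$ below do not depend on $Q$ or $n$.

By \eqref{eq:lip}, $V(\theta)-V(\theta')=n^{-1/2}\sum_{i=1}^n\eta_i$, where the $\eta_i$ are independent, centered and bounded by $C\|\theta-\theta'\|_\infty$. In the expansion of $\E(\sum_i\eta_i)^{2p}$, a term vanishes if some index occurs exactly once. Every other term has at most $p$ distinct indices, so there are at most $p^{2p}n^p$ such terms. Hence
$$
\E|V(\theta)-V(\theta')|^{2p}\le C\|\theta-\theta'\|_\infty^{2p}.
$$
Since $V$ vanishes at $t=0$, the lemma now follows from Kolmogorov's tightness criterion. We include its usual proof.

Let $\xi_j$ be the largest value of $|V(\theta)-V(\theta')|$ over points of $2^{-j}\mathbb Z^p\cap\Theta$ with $\|\theta-\theta'\|_\infty\le2^{-j}$. There are at most $C2^{jp}$ such pairs, so $\E\xi_j\le C(2^{jp}2^{-2jp})^{1/(2p)}=C2^{-j/2}$. Thus $H=\sum_{j\ge0}2^{j/4}\xi_j$ has $\E H\le C$. For arbitrary $\theta,\theta'$ with $\|\theta-\theta'\|_\infty\le2^{-j}$, round both points down to the grids of levels $j,j+1,\ldots$. By the continuity of $V$,
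$$
|V(\theta)-V(\theta')|\le2\sum_{i\ge j}\xi_i\le2^{1-j/4}H .
$$
With probability at least $1-\epsilon$ we have $H\le C/\epsilon$. On this event $V$ lies in a fixed bounded equicontinuous set, whose closure is compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{theorem}[Functional Limit]\label{thm:limit}
Let $P$ be any probability measure on $\R^d$, let $\X$ be compact, let $m\in(0,1)$, and assume $(U)$. Then $\sqrt n(\hat\delta^2-\delta^2)\rightsquigarrow\B$ in $C(\X)$, where $\B$ is the centered Gaussian process with covariance
$$
\kappa(x,y)=\frac1{m^2}\int_0^{F_x^{-1}(m)}\!\!\int_0^{F_y^{-1}(m)}
\Bigl(P\bigl[B(x,\sqrt t)\cap B(y,\sqrt s)\bigr]-F_x(t)F_y(s)\Bigr)\,ds\,dt .
$$
\end{theorem}

\begin{remark}
Theorem~9 of \citet{CFLMRW} assumes that $P$ has compact support and that the functions $F_x^{-1}$, $x\in\X$, share a modulus of continuity. The latter implies $(U)$, so their theorem is contained in ours. (Their Remark~10 anticipates that moduli near $m$ would be enough.) The case $\X=\{x\}$ contains their pointwise result, Theorem~5, which allows unbounded support and assumes $F_x'(q(x))>0$.
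\end{remark}

\begin{proof}
Let $W_n=\sqrt n(\Phi_{P_n}-\Phi_P)$, so that $W_n(\theta)=n^{-1/2}\sum_i(\phi_\theta(X_i)-P\phi_\theta)$. The finite-dimensional laws of $W_n$ converge by the central limit theorem, and $(W_n)$ is tight by Lemma~\ref{lem:tight}. Hence $W_n\rightsquigarrow W$ in $C(\Theta)$, where $W$ is centered Gaussian with covariance $\Cov_P(\phi_\theta,\phi_{\theta'})$.

The probability that $P_n(A)>m$ tends to one. So \eqref{eq:key} and Lemma~\ref{lem:dini}, applied to each $K_\epsilon$, give
$$
\bigl\|\sqrt n\,(\hat\delta^2-\delta^2)-LW_n\bigr\|_\infty\to0\quad\text{in probability}.
$$
As $L$ is continuous, $\sqrt n(\hat\delta^2-\delta^2)\rightsquigarrow\B:=LW$. This process is centered Gaussian with covariance $\Cov_P(\phi_{x,q(x)},\phi_{y,q(y)})$, which equals $\kappa(x,y)$ by \eqref{eq:phi} and Fubini's theorem.
\end{proof}

\section{The Bootstrap}

Let $P_n^*$ be the empirical measure of $n$ conditionally independent draws from $P_n$. Put $\hat\delta^*=\delta_{P_n^*}$ and
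$$
Z_n^*=\sqrt n\,\bigl((\hat\delta^*)^2-\hat\delta^2\bigr).
$$
We write $\E^*$ for expectation given the data, and $\mathrm{BL}$ for the set of $1$-Lipschitz maps from $C(\X)$ to $[-1,1]$.

\begin{theorem}[Bootstrap Validity]\label{thm:boot}
Under the assumptions of Theorem~\ref{thm:limit}, $Z_n^*\rightsquigarrow\B$ conditionally on the data, in probability. That is,
$$
\sup_{h\in\mathrm{BL}}\bigl|\E^*h(Z_n^*)-\E h(\B)\bigr|\to0\quad\text{in probability}.
$$
In particular, $\|Z_n^*\|_\infty\rightsquigarrow\|\B\|_\infty$ in the same sense.
\end{theorem}

\begin{remark}
This contains Theorem~11 of \citet{CFLMRW}. Besides compact support and differentiability, they assume that $|F_x(q(x)+\eta)-F_x(q(x))|\ge|\eta|/C$ for all $x\in\X$ and all small $\eta$, which implies $(U)$. (Their display has a supremum over $x$ as well as the quantifier ``for all $x$''. We read it as a bound at every $x$, as their Remark~12 and their proof do.) They express the limit through the integral $m^{-1}\int_0^{q(x)}\mathbb G(B(x,\sqrt u))\,du$, where $\mathbb G$ is the $P$-Brownian bridge on balls. This is a centered Gaussian process with covariance $\kappa$, so it has the law of $\B$.
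\end{remark}

\begin{proof}
Let $W_n^*=\sqrt n(\Phi_{P_n^*}-\Phi_{P_n})$. By Chebyshev's inequality, $P_n(A)$ and $P_n^*(A)$ both exceed $m$ with probability tending to one. On that event, two applications of \eqref{eq:key} give
$$
Z_n^*=M_n(W_n+W_n^*)-M_nW_n .
$$
Apply Lemma~\ref{lem:tight} with $Q=P$ and, conditionally, with $Q=P_n$. With probability at least $1-2\epsilon$, the two arguments of $M_n$ lie in the compact sets $K_\epsilon+K_\epsilon$ and $K_\epsilon$. By Lemma~\ref{lem:dini} and the linearity of $L$, it follows that $\|Z_n^*-LW_n^*\|_\infty\to0$ in probability. Therefore
$$
\sup_{h\in\mathrm{BL}}\bigl|\E^*h(Z_n^*)-\E^*h(LW_n^*)\bigr|\le\E^*\min\bigl(2,\|Z_n^*-LW_n^*\|_\infty\bigr)\to0
$$
in mean.

It is now enough to show that $W_n^*\rightsquigarrow W$ conditionally, for almost every data sequence. Let $\Theta_0$ be a countable dense subset of $\Theta$. By the strong law, almost surely $\Cov_{P_n}(\phi_\theta,\phi_{\theta'})\to\Cov_P(\phi_\theta,\phi_{\theta'})$ for all $\theta,\theta'\in\Theta_0$. Fix such a data sequence. The $\phi_\theta$ are uniformly bounded, so Lindeberg's theorem gives convergence of the conditional finite-dimensional laws on $\Theta_0$. The conditional laws are tight by Lemma~\ref{lem:tight}, and this finishes the proof.
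\end{proof}

\section{Extensions}

The two proofs are complete. Here we record what happens without $(U)$, and we treat two common variants of the estimator.

\subsection{Quantiles That Are Not Unique}

Let $q^+(x)=\inf\{t\ge0:F_x(t)>m\}$, so that $(U)$ says $q^+=q$ on $\X$. The convergence $W_n\rightsquigarrow W$ did not use $(U)$. At a fixed $x$, the following effect of a gap is known from trimmed means \citep{Stigler} and from optimal values \citep{Shapiro}.

\begin{theorem}[General Limit]\label{thm:general}
For every probability measure $P$ on $\R^d$,
$$
\sqrt n\,(\hat\delta^2-\delta^2)\rightsquigarrow\Bigl(\max_{q(x)\le t\le q^+(x)}W(x,t)\Bigr)_{x\in\X}\quad\text{in }C(\X).
$$
The limit is a centered Gaussian process if and only if $(U)$ holds.
\end{theorem}

\begin{proof}
The inclusion $B(x,r)\subset B(x',r+\|x-x'\|)$ shows that $\sqrt q$ and $\sqrt{q^+}$ are $1$-Lipschitz. Redefine $Lg(x)=\max\{g(x,t):q(x)\le t\le q^+(x)\}$. This is jointly continuous in $(g,x)$ and $1$-Lipschitz in $g$. By Lemma~\ref{lem:max}, the zero set of $D(x,\cdot)$ is $[q(x),q^+(x)]$. In the proof of Lemma~\ref{lem:dini}, the functions $r_n$ thus remain continuous, nonnegative and nonincreasing. All limit points of $(t_n)$ lie in the zero set, so $\limsup g(x,t_n)\le Lg(x)$ and again $r_n\to0$. Dini's theorem applies, and the proof of Theorem~\ref{thm:limit} gives the limit $LW$.

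Suppose that $\gamma=q^+(x)-q(x)>0$ for some $x\in\X$. Then $F_x=m$ on $[q(x),q^+(x))$. By \eqref{eq:phi}, the centered normal variable $N=W(x,q^+(x))-W(x,q(x))$ has variance $\gamma^2(1-m)/m>0$. Since $LW(x)\ge W(x,q(x))+N_+$, the limit has positive mean at $x$. The converse is Theorem~\ref{thm:limit}.
\end{proof}

\subsection{Nearest Neighbors and Square Roots}

In practice one averages the squared distances to the $k=\lceil mn\rceil$ nearest observations. This amounts to replacing $m$ by $m_n=k/n$ in $\hat\delta$ and $\hat\delta^*$. On $\Theta$, the replacement changes $\phi_\theta$ by at most $T(1/m-1/m_n)\le T/(m^2n)$. By Lemma~\ref{lem:max}, it changes $\delta_Q^2$ on $\X$ by no more than that whenever $Q(A)>m_n$. Hence all three theorems hold for this estimator too.

Suppose next that $(U)$ holds and that $\delta>0$ on $\X$. Both $\hat\delta+\delta$ and $\hat\delta^*+\hat\delta$ tend to $2\delta$ uniformly, in probability. Dividing by them shows that $\sqrt n(\hat\delta-\delta)$ and its bootstrap version $\sqrt n(\hat\delta^*-\hat\delta)$ have the common limit $\B/(2\delta)$.

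\section{Discussion}

We close by comparing the argument with that of \citet{CFLMRW}.

\subsection{The Functional Limit}

The original proof bounds a remainder by the product of a quantile error and a distribution function error. The first factor requires an exponential inequality for order statistics, a common modulus of continuity, and a union bound over a net. The second requires the Vapnik--Chervonenkis theorem for balls. The linear term is then handled by quoting a Donsker theorem for Lipschitz classes.

Only this last step has a counterpart here, namely Lemma~\ref{lem:tight}, which we proved directly. Everything else is replaced by \eqref{eq:key} and Lemma~\ref{lem:dini}. The saving comes from leaving the threshold $t$ free. The Lipschitz family gains one parameter, and it then controls the remainder as well as the linear term.

\subsection{Differentiability and the Bootstrap}

The original bootstrap proof differentiates the DTM along signed measures, whose distribution functions need not be monotone. It needs a rate for the perturbed quantiles, which is the role of the growth condition. It then invokes the Donsker property of balls and the bootstrap delta method.

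Lemma~\ref{lem:dini} is also a statement of Hadamard differentiability, for the map that takes the maximum over $t$. But this map is convex, so its difference quotients $M_n$ are monotone and no rate is required. One hypothesis and one pair of lemmas therefore serve for both theorems.

\end{document}
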